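\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R^d}}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\Exp}{{\mathbb E}}
\newcommand{\M}{{\mathcal M^1}}
\newcommand{\dF}{\dim_{\rm F}}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dP}{\dim_{\rm P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks

\begin{document}
\sloppy
\title[Fourier dimension of L\'evy processes]{The Fourier dimension of\\ the range of a L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every L\'evy process $X$ in $\rd$, $d\geq2$, with characteristic exponent $\Psi$ we prove that the range $X([0,1])$ almost surely has Fourier dimension $\liminf_{\|\xi\|\to\infty}\log(1+|\Psi(\xi)|)/\log\|\xi\|$. The formula also holds for subordinators, but fails for some symmetric processes on the line. It gives the Fourier dimension of the graph of an arbitrary L\'evy process. We also compute the Fourier dimension of $X(B)$ for Borel sets $B\subseteq[0,1]$ if $X$ is operator semistable and $d\geq2$, or if $X$ satisfies the sector condition and $d\geq3$. The proof carries the sojourn time and covering method, which Kern and Wedrich \cite{KW} use for the Hausdorff dimension, over to Fourier transforms.
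\end{abstract}

\keywords{L\'evy process, Fourier dimension, Salem set, sojourn time, range, graph, Blumenthal--Getoor index, operator semistable process}
\subjclass[2020]{Primary 60G51; Secondary 28A80, 42B10, 60G17, 60G52.}

\maketitle

\baselineskip=18pt

\section{Introduction}

Consider a L\'evy process $X=\{X(t)\}_{t\geq0}$ in $\rd$ with c\`adl\`ag paths and $X(0)=0$, and write $\Psi$ for its characteristic exponent, so that $\Exp[e^{i\ip{\xi}{X(t)}}]=e^{-t\Psi(\xi)}$. The Fourier dimension $\dF A$ of a set $A\subseteq\rd$ is the supremum of all $\gamma\in[0,d]$ such that $A$ carries a probability measure $\mu$ with
\begin{equation}\label{decay}
|\widehat\mu(\xi)|^2=O\big(\|\xi\|^{-\gamma}\big)\quad\text{ as }\|\xi\|\to\infty.
\end{equation}
It never exceeds the Hausdorff dimension $\dH A$, and $A$ is called a Salem set if the two agree. We are concerned with the problem of expressing the Fourier dimension of the range $X([0,1])$ in terms of $\Psi$.

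For the Hausdorff dimension the corresponding problem is solved. Blumenthal and Getoor \cite{BG} bounded $\dH X([0,1])$ by growth indices of $\Psi$, Pruitt \cite{Pru} expressed it through the expected sojourn times in small balls, and Khoshnevisan, Xiao and Zhong \cite{KXZ} arrived at the formula
\begin{equation}\label{KXZ}
\dH X([0,1])=\sup\left\{\gamma<d:\,\int_{\|\xi\|>1}\re\Big(\frac1{1+\Psi(\xi)}\Big)\frac{d\xi}{\|\xi\|^{d-\gamma}}<\infty\right\}.
\end{equation}
Partial ranges $X(B)$ and the packing dimension $\dP$ are treated in \cite{KX1} and \cite{KX2}. Explicit answers are available under scaling. Recall that $X$ is operator semistable if $X(1)$ is not concentrated on a hyperplane and $\{X(ct)\}_{t\geq0}$ has the law of $\{c^EX(t)\}_{t\geq0}$ for some $c>1$ and some linear operator $E$. Let $2\geq\alpha_1>\cdots>\alpha_p>0$ be the reciprocals of the distinct real parts of the eigenvalues of $E$, and let $d_1$ be the multiplicity belonging to $\alpha_1$. Extending work of Pruitt and Taylor \cite{PT} and of Meerschaert and Xiao \cite{MX}, Kern and Wedrich \cite{KW} proved that for $d\geq2$ and each Borel set $B\subseteq\rr_+$, almost surely
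\begin{equation}\label{KWmain}
\dH X(B)=\begin{cases}\alpha_1\dH B & \text{ if }\alpha_1\dH B\leq d_1,\\ 1+\alpha_2\big(\dH B-\frac1{\alpha_1}\big) & \text{ otherwise.}\end{cases}
\end{equation}

Much less is known about the Fourier dimension. Kahane and Mandelbrot \cite{KM} showed that stable subordinators generate Salem sets. Kahane did the same for Brownian images, by a method which also applies to isotropic stable processes; see \cite[Chapter 17]{Kah}. In answer to a question of Kahane, Fraser, Orponen and Sahlsten \cite{FOS} proved that the Brownian graph is not a Salem set, since the graph of any real function on $[0,1]$ has Fourier dimension at most $1$. The value $1$ is attained for Brownian motion by Fraser and Sahlsten \cite{FS}, and for symmetric stable processes of index $\alpha\in[1,2]$ by Lai and Lee \cite{LL}. In each of these results a natural measure reaches an upper bound which is known for other reasons. For a general process the upper bound is the obstacle, because one has to exclude fast decay for all measures on the range, including those which are tailored to the path. For instance, if $X$ is a planar process with independent symmetric stable components of indices $\alpha_1>\alpha_2>1$, then Kahane's method and \eqref{KWmain} only place $\dF X([0,1])$ between $\alpha_2$ and $1+\alpha_2(1-1/\alpha_1)$.

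We will show that for $d\geq2$, with no assumption on the process, almost surely
\begin{equation}\label{intromain}
\dF X([0,1])=\liminf_{\|\xi\|\to\infty}\frac{\log(1+|\Psi(\xi)|)}{\log\|\xi\|}.
\end{equation}
For symmetric processes the right-hand side is the lower index $\beta''$ of \cite{BG}, which thereby obtains an exact geometric meaning. An application to the space-time process gives the Fourier dimension of the graph of every L\'evy process, and the counterpart of \eqref{KWmain} turns out to be $\dF X(B)=\alpha_p\dH B$ for $B\subseteq[0,1]$. On the line we prove \eqref{intromain} for subordinators and show by an example that it is false in general. We do not obtain a formula for the range of an arbitrary real-valued process.

Our starting point is the method of \cite{PT,MX,KW}: the process is rescaled by a linear map along a discrete sequence of scales, its sojourn times are estimated uniformly, and these estimates are converted into a covering of the path. Here the rescaling is read off from the level sets of $|\Psi|$, since there is no operator $E$. Moreover, we need upper bounds for the sojourn times, where the Hausdorff dimension requires lower bounds. They show that a cell of the covering is visited by few pieces of the path. Along each piece a certain character $e^{i\ip{\zeta}{x}}$ of high frequency is almost constant. Hence no measure on the range can be equidistributed with respect to this character, and its Fourier transform must be large near a multiple of $\zeta$. The last step is in the spirit of Rajchman's theorem on $H$-sets, and related arguments for deterministic sets appear in \cite{EPS}.

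Section 2 prepares the proofs. After fixing notation in section 2.1, we estimate the sublevel sets of a characteristic exponent in section 2.2, deduce the sojourn time bounds in section 2.3 and construct the covering in section 2.4. The dimension results are stated and proved in section 3.

The letter $K$ stands for a positive finite constant whose value can change from line to line. Constants which have to be kept fixed carry an index.

\section{Preliminaries}

\subsection{Measures on the range}

For an analytic set $A$ let $\M(A)$ be the set of Borel probability measures which give full mass to $A$, and put $\widehat\mu(\xi)=\int e^{i\ip{\xi}{x}}\mu(dx)$. The image of $\sigma\in\M([0,1])$ under $t\mapsto X(t)$ is denoted by $\mu_\sigma$. If $B\subseteq[0,1]$ is a Borel set, then $X(B)$ is analytic and $X:B\to X(B)$ has a universally measurable right inverse by the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}. Thus for every path
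\begin{equation}\label{lift}
\M(X(B))=\{\mu_\sigma:\,\sigma\in\M(B)\}.
\end{equation}
A measure satisfying \eqref{decay} with $\gamma>0$ has no atoms. Since $X([0,1])$ differs from its closure by a countable set, both have the same Fourier dimension.

The correlation integral of $\sigma\in\M([0,1])$ is $C_\sigma(r)=(\sigma\otimes\sigma)\{(t,u):\,|t-u|\leq r\}$. For the intervals $I_l=[lr,(l+1)r)$, $l\in\nat_0$, we have
\begin{equation}\label{corr}
\sum_l\sigma(I_l)^2\leq C_\sigma(r)\leq3\sum_l\sigma(I_l)^2.
\end{equation}
By the Cauchy--Schwarz inequality this implies
\begin{equation}\label{doubling}
C_\sigma(r)\geq r/2\ \text{ for }r\leq1\qquad\text{and}\qquad C_\sigma(\theta r)\leq6\theta\,C_\sigma(r)\ \text{ for }\theta\geq1.
\end{equation}
We use three standard facts on a Borel set $B\subseteq[0,1]$; see \cite{Mat}. If $0<\kappa<\dH B$, Frostman's lemma provides $\sigma\in\M(B)$ with $C_\sigma(r)\leq Kr^\kappa$. Conversely, such a measure has finite energies of all orders less than $\kappa$, so its existence implies $\dH B\geq\kappa$. Finally, if $\kappa>\dP B$, then $B$ is covered by countably many closed sets of upper box dimension less than $\kappa$. Every $\sigma\in\M(B)$ charges one of them, and \eqref{corr} gives $C_\sigma(r)\geq r^\kappa$ for all small $r$.

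\subsection{Sublevel sets of the exponent}

A characteristic exponent is continuous, has nonnegative real part and satisfies $\Psi(-\xi)=\overline{\Psi(\xi)}$ as well as
\begin{equation}\label{subadd}
|\Psi(\xi+\eta)|^{1/2}\leq|\Psi(\xi)|^{1/2}+|\Psi(\eta)|^{1/2},\qquad|\Psi(\xi)|\leq K(1+\|\xi\|^2);
\end{equation}
see \cite[\S7]{BF}. For each $\xi\in\rd$ the process
\begin{equation}\label{mart}
Y_\xi(t)=e^{i\ip{\xi}{X(t)}}+\Psi(\xi)\int_0^te^{i\ip{\xi}{X(u)}}\,du
\end{equation}
is a martingale in the usual filtration $\{\mathcal F_t\}_{t\geq0}$ of $X$. We put
$$\Psi^*(\xi)=\max_{|\theta|\leq1}|\Psi(\theta\xi)|,\qquad\psi(R)=1+\min_{\|\xi\|=R}|\Psi(\xi)|,$$
and use the star in the same way for other exponents. Both functions are continuous. The two indices of interest are
\begin{equation}\label{indices}
\beta_*=\liminf_{R\to\infty}\frac{\log\psi(R)}{\log R},\qquad\beta''=\liminf_{\|\xi\|\to\infty}\frac{\log(1+\re\Psi(\xi))}{\log\|\xi\|}.
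\end{equation}
Here $\beta_*$ is the right-hand side of \eqref{intromain} and $0\leq\beta''\leq\beta_*\leq2$. The indices coincide under the sector condition
\begin{equation}\label{sector}
|\im\Psi(\xi)|\leq K(1+\re\Psi(\xi))\quad\text{ for all }\xi\in\rd.
\end{equation}
A subordinator satisfies $|\Psi(\xi)|\leq K(1+|\xi|)$ and hence $\beta_*\leq1$.

Let $Q=[-1,1]^2$ and let $\lambda^k$ be Lebesgue measure on $\rr^k$. The next lemma says that a normalized exponent has sublevel sets of at most the Brownian size. It belongs to the circle of concentration estimates of Esseen \cite{Ess} and Hal\'asz \cite{Hal}.

\begin{lemma}\label{sublevel}
There is an absolute constant $K$ with the following properties.
\begin{itemize}
\item[(i)] If $\Phi$ is a characteristic exponent on $\rr^2$ with $|\Phi|\leq4$ on $Q$ and $\Phi^*(2u)\geq1$ for every unit vector $u$, then
$$\lambda^2\{a\in Q:\,|\Phi(a)|\leq\delta\}\leq K\delta\quad\text{ for all }\delta>0.$$
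\item[(ii)] If $\varphi$ is a characteristic exponent on $\rr$ with $\varphi^*(1)=1$, then
$$\lambda^1\{a\in[-1,1]:\,|\varphi(a)|\leq\delta\}\leq K\sqrt\delta\quad\text{ for all }\delta>0.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) All constants in this proof are absolute. Let $(b,\Sigma,\Pi)$ be the L\'evy--Khintchine triplet of $\Phi$ with truncation at the unit ball, let $\Pi_1$ be the restriction of $\Pi$ to $\{\|x\|>1\}$, and set
$$H(a)=\ip{a}{\Sigma a}+\int_{\|x\|\leq1}\ip{a}{x}^2\,\Pi(dx),\qquad L(a)=\int\big|1-e^{i\ip{a}{x}}\big|^2\,\Pi_1(dx).$$
Averaging $\re\Phi$ over $Q$ gives $\int\big(1-\frac{\sin x_1}{x_1}\frac{\sin x_2}{x_2}\big)\Pi(dx)\leq4$, hence $\Pi_1(\rr^2)\leq K$. The L\'evy--Khintchine formula and the Cauchy--Schwarz inequality then yield
\begin{equation}\label{LK}
|\Phi(a)+i\ip{b}{a}|\leq\tfrac12H(a)+KL(a)^{1/2}\quad\text{ for all }a\in\rr^2.
\end{equation}
On $Q$ we have $H+L\leq K\re\Phi$. Together with \eqref{LK} and $|\Phi|\leq4$ this shows
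\begin{equation}\label{LK2}
\ip{b}{a}^2+H(a)+L(a)\leq K|\Phi(a)|\quad\text{ for all }a\in Q.
\end{equation}
In particular, the quadratic form $\ip{b}{a}^2+H(a)$ equals $h_1\ip{a}{y_1}^2+h_2\ip{a}{y_2}^2$ with orthonormal vectors $y_1,y_2$ and $0\leq h_1,h_2\leq K$. The measure $\nu=\Pi_1+h_1\delta_{y_1}+h_2\delta_{y_2}$ lives on $\{\|x\|\geq1\}$ and has mass at most $K_1$. For $\|a\|\leq2$ the function
$$G(a)=\int\big|1-e^{i\ip{a}{x}}\big|^2\,\nu(dx)\leq4K_1$$
is comparable to the left-hand side of \eqref{LK2}. Thus \eqref{LK2} and \eqref{LK} give
\begin{equation}\label{GPhi}
G(a)\leq K|\Phi(a)|\ \text{ for }a\in Q,\qquad|\Phi(a)|\leq KG(a)^{1/2}\ \text{ for }\|a\|\leq2.
\end{equation}
By the second inequality and $\Phi^*(2u)\geq1$ we have $\int\min(1,\ip{u}{x}^2)\,\nu(dx)\geq1/K$ for every unit vector $u$. Since $\nu(\rr^2)\leq K_1$, there is an absolute constant $\vartheta\in(0,1)$ with $\nu\{x:\,|\ip{u}{x}|\geq\vartheta\}\geq\vartheta$ for all such $u$. If $u_x$ denotes the rotation of $x/\|x\|$ by a right angle, the set
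$$\mathcal P=\{(x,y):\,\|x\|\geq1,\ |\ip{u_x}{y}|\geq\vartheta\}$$
therefore satisfies $(\nu\otimes\nu)(\mathcal P)\geq\vartheta^2$.

Let $a\in Q$ with $|\Phi(a)|\leq\delta$. By the first inequality in \eqref{GPhi} and Markov's inequality we can fix $K_2$ so large that the pairs $(x,y)\in\mathcal P$ with
\begin{equation}\label{pair}
\big|1-e^{i\ip{a}{x}}\big|\leq K_2\sqrt\delta\quad\text{ and }\quad\big|1-e^{i\ip{a}{y}}\big|\leq K_2\sqrt\delta
\end{equation}
have $\nu\otimes\nu$-measure at least $\vartheta^2/2$. On the other hand, fix $(x,y)\in\mathcal P$ and write $a=\theta_1x/\|x\|+\theta_2u_x$ with $|\theta_1|,|\theta_2|\leq2$. For $|\omega|\geq\vartheta$, $\omega'\in\rr$ and $r>0$ the set $\{\theta\in[-2,2]:\,|1-e^{i(\omega\theta+\omega')}|\leq r\}$ has length at most $Kr$. So the first condition in \eqref{pair} confines $\theta_1$ to a set of length at most $K\sqrt\delta$, and for given $\theta_1$ the second condition does the same for $\theta_2$. Hence the points $a\in Q$ satisfying \eqref{pair} have area at most $K\delta$, and Fubini's theorem gives
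$$\tfrac12\vartheta^2\,\lambda^2\{a\in Q:\,|\Phi(a)|\leq\delta\}\leq K_1^2K\delta.$$

(ii) We may assume $\delta\leq1$. The exponent $\Phi(a)=\varphi(a_1)+a_2^2$ satisfies the assumptions of (i), because $|\Phi(a)|\geq\max(|\varphi(a_1)|,a_2^2)$. The set $\{a\in Q:\,|\Phi(a)|\leq2\delta\}$ contains the product of the set in (ii) with $[-\sqrt\delta,\sqrt\delta]$, and the assertion follows.
\end{proof}

\subsection{Bounds for the sojourn time}

For a pair $f=(f_1,f_2)$ of vectors in $\rd$ we write $\pi_fx=(\ip{f_1}{x},\ip{f_2}{x})\in\rr^2$, and $a\cdot f=a_1f_1+a_2f_2$ for $a\in\rr^2$. We study the sojourn time
$$T(f)=\int_0^21_{[-3,3]^2}(\pi_fX(t))\,dt$$
with the help of the Fej\'er kernel
$$g(z)=\int_Q(1-|a_1|)(1-|a_2|)\,e^{i\ip{a}{z}}\,da=\prod_{k=1}^2\Big(\frac{\sin(z_k/2)}{z_k/2}\Big)^2.$$
Since $g$ is nonnegative and bounded away from zero on $[-3,3]^2$, and since $|1+\Psi|\geq\frac12(1+|\Psi|)$, we have
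\begin{equation}\label{CF}
\Exp[T(f)]\leq K\int_0^\infty e^{-t}\,\Exp[g(\pi_fX(t))]\,dt\leq K\int_Q\frac{da}{1+|\Psi(a\cdot f)|}.
\end{equation}
For a subordinator with Laplace exponent $\Lambda$ we use a different estimate. The inequality $|1-e^{iy}|\leq K(1-e^{-|y|})$ shows that $\Psi^*(f_1)\leq K\Lambda(f_1)$ for $f_1>0$. Thus for $f=(f_1,0)$
\begin{equation}\label{CFsub}
\Exp[T(f)]\leq e^5\int_0^\infty e^{-t}\,\Exp\big[e^{-f_1X(t)}\big]\,dt=\frac{e^5}{1+\Lambda(f_1)}\leq\frac{K}{1+\Psi^*(f_1)}.
\end{equation}

In low dimensions we have to select the scales, in the manner of P\'olya peaks. If $d\leq2$, we fix $s\in(0,d)$ and call $R\geq2$ \emph{admissible} if
\begin{equation}\label{peak}
\psi(r)\geq(r/R)^s\,\psi(R)\quad\text{ for all }0<r\leq R.
\end{equation}
We also fix an integer $M$ with $M(1-s/d)\geq3$. If $d\geq3$, every $R\geq2$ is called admissible and $M=1$.

\begin{theorem}\label{sojourn}
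Suppose that $d\geq2$ or that $X$ is a subordinator, and that $\Psi$ is unbounded on every line through the origin. Let $R$ be admissible, let $q\in[2,R]$ be an integer and put $N=q^2\psi(R)$. Then there exist $n\in\{q,q^M\}$ and $\zeta,f_1,f_2\in\rd$ such that
\begin{itemize}
\item[(i)] $\Psi^*(f_1)\leq N$, $\Psi^*(f_2)\leq N$, and $|\Psi(j\zeta)|\leq N$ for all integers $|j|\leq n$;
\item[(ii)] $\|j\zeta+a\cdot f\|\geq R/(8n)$ for all integers $j\neq0$ and all $a\in Q$;
\item[(iii)] $N\,\Exp[T(f)]\leq K\,\dfrac{n\log R}{q}$, where $K$ depends only on $X$ and $s$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\xi_0$ with $\|\xi_0\|=R$ and $1+|\Psi(\xi_0)|=\psi(R)$. Let $V$ be a two-dimensional subspace orthogonal to $\xi_0$ if $d\geq3$, and let $V=\rd$ otherwise. The set
$$D=\{\eta\in V:\,\Psi^*(\eta)\leq N\}$$
is a closed, symmetric and star-shaped neighborhood of the origin in $V$. It contains no line through the origin and is therefore compact.

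\emph{Case 1: $d\geq3$, or $\|\eta\|\leq R/4$ for all $\eta\in D$.} Take $n=q$ and $\zeta=\xi_0$. For any choice of $f_1,f_2\in D$, part (i) follows from \eqref{subadd}, and part (ii) follows from orthogonality or from $\|a\cdot f\|\leq R/2$, respectively. For a subordinator let $f_1=\max D$ and $f_2=0$. Then $\Psi^*(f_1)=N$, and \eqref{CFsub} gives (iii).

For $d\geq2$ let $f_1,f_2\in D$ span a parallelogram of maximal area. By Cramer's rule, $a\cdot f\in D$ implies $a\in Q$. Consider $\Phi(a)=\Psi(a\cdot f)/N$, the exponent of the rescaled process $\{\pi_fX(t/N)\}_{t\geq0}$. By \eqref{subadd} we have $|\Phi|\leq4$ on $Q$. For a unit vector $u$ we have $2u\notin Q$ and hence $\Phi^*(2u)>1$. Now \eqref{CF} and Lemma \ref{sublevel}(i) yield
$$N\,\Exp[T(f)]\leq K\int_Q\frac{da}{N^{-1}+|\Phi(a)|}\leq K\int_{1/N}^\infty\frac{\min(\delta,1)}{\delta^2}\,d\delta\leq K\log N.$$
This proves (iii), since $4\leq N\leq KR^4$.

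\emph{Case 2: $d\leq2$ and $D$ contains a vector $\eta_0$ of length $R/4$.} Take $n=q^M$ and $\zeta=\eta_0/n$. We will choose $f$ such that (i) and (ii) hold and
\begin{equation}\label{case2}
\psi(R)\,\Exp[T(f)]\leq Kn^{s/d}.
\end{equation}
This implies (iii), because $q^2n^{s/d}\leq n/q$ by the choice of $M$.

For a subordinator let $f_1=|\zeta|/2=R/(8n)$ and $f_2=0$. Then (i) and (ii) are clear. By \eqref{peak} we have $1+\Psi^*(f_1)\geq(8n)^{-s}\psi(R)$, so \eqref{CFsub} gives \eqref{case2}.

For $d=2$ let $f_2=\zeta/2$, and let $f_1$ be a longest vector in $D$ which is orthogonal to $\eta_0$ and has length at most $R/4$. Again (i) and (ii) are clear. For $y>0$ put
$$A_y=\{a\in Q:\,1+|\Psi(a\cdot f)|\leq y\,\psi(R)\}.$$
Since $\|a\cdot f\|\leq R$ on $Q$, condition \eqref{peak} shows that $\|a\cdot f\|\leq Ry^{1/s}$ on $A_y$. By orthogonality,
\begin{equation}\label{strip}
|a_1|\,\|f_1\|\leq Ry^{1/s}\quad\text{ and }\quad|a_2|\leq8ny^{1/s}\quad\text{ for all }a\in A_y.
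\end{equation}
We claim that each section $\{a_1:\,(a_1,a_2)\in A_y\}$ has length at most $K\sqrt y$. If $\|f_1\|=R/4$, its length is at most $\min(2,8y^{1/s})\leq8\sqrt y$ by \eqref{strip} and $s<2$. Otherwise $\Psi^*(f_1)=N$, so Lemma \ref{sublevel}(ii) applies to $\varphi(\theta)=\Psi(\theta f_1)/N$. Any two points $a_1,a_1'$ of the section satisfy $|\varphi(a_1-a_1')|\leq4y/q^2\leq y$ by \eqref{subadd}. Hence the parts of the section in $[-1,0]$ and in $[0,1]$ each lie in a translate of $\{\theta\in[-1,1]:\,|\varphi(\theta)|\leq y\}$, which proves the claim. Combining it with \eqref{strip} and \eqref{CF} we obtain
$$\psi(R)\,\Exp[T(f)]\leq K\int_0^\infty\frac{\lambda^2(A_y)}{y^2}\,dy\leq K\int_0^\infty y^{-3/2}\min(1,ny^{1/s})\,dy\leq Kn^{s/2},$$
where the integral converges at the origin because $s<2$. This is \eqref{case2}.
\end{proof}

\subsection{A covering lemma}

Let $N\geq1$, $n\in\nat$ and $\zeta,f_1,f_2\in\rd$ be any data which satisfy condition (i) of Theorem \ref{sojourn}. Give the integers $|j|<n$ the weights $(n-|j|)/n^2$, give $Q$ the density $(1-|a_1|)(1-|a_2|)$, and denote the product of these two probability measures by $w$. Define
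\begin{equation}\label{F}
F(x)=\int e^{i\ip{j\zeta+a\cdot f}{x}}\,w(dj,da)=g(\pi_fx)\,\bigg|\frac1n\sum_{j=0}^{n-1}e^{ij\ip{\zeta}{x}}\bigg|^2.
\end{equation}
This function is even and $0\leq F\leq g\circ\pi_f\leq1$. Moreover $(1-F)^{1/2}$ is subadditive, since $(2-2F(x))^{1/2}$ is the norm of $1-e^{i\ip{j\zeta+a\cdot f}{x}}$ in $L^2(w)$. We cut the path at the stopping times $\tau_0=0$ and
$$\tau_{k+1}=\min\Big(\tau_k+\frac1N,\ \inf\big\{t>\tau_k:\,F(X(t)-X(\tau_k))<\tfrac78\big\}\Big),$$
and put $J_k=[\tau_k,\tau_{k+1})\cap[0,1]$ and $Z_k=\pi_fX(\tau_k)$. As $g<7/8$ outside $[-2,2]^2$, all $t,u\in[\tau_k,\tau_{k+1})$ satisfy
\begin{equation}\label{piece}
F(X(t)-X(u))\geq\tfrac12\qquad\text{and}\qquad\pi_fX(t)-Z_k\in[-2,2]^2.
\end{equation}
The following lemma is a variant of the covering lemma of Pruitt and Taylor \cite[Lemma 6.1]{PT}. It counts the visits to each cell, where the original counts the cells which are visited.

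\begin{lemma}\label{covering}
There is an absolute constant $K$ such that for every $m\in\nat$ the following holds with probability at least $1-KN2^{-m}$.
\begin{itemize}
\item[(i)] Each square $z+[0,1)^2$, $z\in\mathbb Z^2$, contains $Z_k$ for at most $KmN\,\Exp[T(f)]$ indices $k$ with $\tau_k\leq1$.
\item[(ii)] Each interval $[l/N,(l+1)/N)$, $l\in\nat_0$, meets at most $Km$ of the sets $J_k$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{subadd} we have $|\Psi(j\zeta+a\cdot f)|\leq9N$ on the support of $w$. Optional stopping in \eqref{mart} and integration with respect to $w$ give $\Exp[1-F(X(\tau_1\wedge t))]\leq9Nt$. For $t<1/N$ we have $F(X(\tau_1))\leq7/8$ on $\{\tau_1\leq t\}$ by right continuity, and hence $P(\tau_1\leq t)\leq72Nt$. The choice $t=1/(144N)$ shows $\Exp[\tau_1]\geq1/(288N)$.

By the strong Markov property $(\tau_k,Z_k)_{k\geq0}$ is a random walk, and any events $\Gamma_k\in\mathcal F_{\tau_k}$ satisfy
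$$\sum_{k\geq0}P(\Gamma_k)\leq288N\,\Exp\Big[\sum_{k\geq0}1_{\Gamma_k}(\tau_{k+1}-\tau_k)\Big].$$
In view of $\tau_{k+1}-\tau_k\leq1/N\leq1$ and \eqref{piece}, two instances of this are
\begin{align}
\Exp\big[\#\{k:\,\tau_k\leq t\}\big] & \leq288(Nt+1),\label{count}\\
v:=\Exp\big[\#\{k:\,\tau_k\leq1,\ Z_k\in Q\}\big] & \leq288N\,\Exp[T(f)].\label{visits}
\end{align}
Note that $v\geq1$, so $\ell=\lceil2v\rceil\leq3v$. Let $U_z$ be the number of indices counted in (i). From any visit to $z+[0,1)^2$, the probability of at least $\ell$ further visits up to time $1$ is at most $1/2$ by Markov's inequality. Thus $P(U_z>m\ell)\leq2^{-m}P(U_z\geq1)$. By \eqref{count} we have $\sum_zP(U_z\geq1)\leq576N$, and (i) follows from \eqref{visits}.

The same argument applies to the number of $\tau_k\leq1$ in an interval $[l/N,(l+1)/N)$, with $v$ replaced by $\Exp[\#\{k:\,\tau_k\leq1/N\}]\leq576$. The number of sets $J_k$ which meet the interval exceeds this number by at most one, which gives (ii).
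\end{proof}

\section{Main Results}

The function $\psi$ and the indices $\beta_*$ and $\beta''$ in the statements below are those of section 2.2.

\begin{theorem}\label{main}
Let $X$ be a L\'evy process in $\rd$ with $d\geq2$, or a subordinator. Then almost surely
$$\dF X([0,1])=\beta_*=\liminf_{\|\xi\|\to\infty}\frac{\log(1+|\Psi(\xi)|)}{\log\|\xi\|}.$$
\end{theorem}

In particular, the range of such a process is a Salem set precisely when $\beta_*$ equals the right-hand side of \eqref{KXZ}. For the graph no restriction on the dimension is needed.

\begin{cor}\label{graph}
Let $X$ be a L\'evy process in $\rd$ with $d\geq1$. Then almost surely
$$\dF\{(t,X(t)):\,t\in[0,1]\}=\min\left(1,\ \liminf_{\|\xi\|\to\infty}\frac{\log(1+\re\Psi(\xi))}{\log(\|\xi\|+|\im\Psi(\xi)|)}\right).$$
Under the sector condition \eqref{sector} this number equals $\min(1,\beta'')$.
\end{cor}

We next turn to partial ranges.

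\begin{theorem}\label{partial}
Let $X$ be as in Theorem \ref{main}. For every nonempty Borel set $B\subseteq[0,1]$ the following statements hold almost surely.
\begin{itemize}
\item[(i)] $\beta''\dH B\leq\dF X(B)\leq\beta_*\dP B$.
\item[(ii)] If $\log\psi(R)/\log R$ converges as $R\to\infty$, then $\dF X(B)\leq\beta_*\dH B$.
\item[(iii)] If $d\geq3$ and \eqref{sector} holds, then
\begin{equation}\label{profile}
\dF X(B)=\sup_{\sigma\in\M(B)}\ \liminf_{R\to\infty}\frac{-\log C_\sigma(1/\psi(R))}{\log R}.
\end{equation}
\end{itemize}
For the three upper bounds on $\dF X(B)$ the exceptional null set does not depend on $B$.
\end{theorem}

\begin{cor}\label{semistable}
Let $X$ be an operator semistable L\'evy process in $\rd$ with $d\geq2$, and let $B\subseteq[0,1]$ be a nonempty Borel set. Then almost surely
$$\dF X(B)=\alpha_p\dH B.$$
If $\dH B>0$, then $X(B)$ is almost surely a Salem set in case $p=1$, and almost surely not a Salem set in case $p\geq2$.
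\end{cor}

Upper and lower bounds are proved separately. In sections 3.1 and 3.2 the process $X$ is as in Theorem \ref{main}.

\subsection{Upper bounds}

The central step is an estimate of $\widehat{\mu_\sigma}$ from below which holds for all $\sigma$ at once, and so in particular for measures which depend on the path.

\begin{lemma}\label{key}
Suppose that $\Psi$ is unbounded on every line through the origin. Let $\varepsilon\in(0,1)$ and let $\mathcal R$ be a set of admissible numbers with $\sum_{R\in\mathcal R}1/R<\infty$. Then almost surely, for all sufficiently large $R\in\mathcal R$, every $\sigma\in\M([0,1])$ satisfies
$$\sup_{\|\xi\|\geq R^{1-\varepsilon}}|\widehat{\mu_\sigma}(\xi)|^2\geq R^{-\varepsilon}\,C_\sigma\big(1/\psi(R)\big).$$
\end{lemma}

\begin{proof}
For large $R\in\mathcal R$ put $q=\lfloor R^{\varepsilon/(3M)}\rfloor$ and $m=\lceil(\log R)^2\rceil$, and take $N,n,\zeta,f$ from Theorem \ref{sojourn}. Since $N\leq KR^4$, the exceptional probability in Lemma \ref{covering} is at most $1/R$ for large $R$. By the Borel--Cantelli lemma, almost surely both conclusions of Lemma \ref{covering} hold for all large $R\in\mathcal R$. The rest of the proof is deterministic.

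Let $\sigma\in\M([0,1])$ and $S=\sum_k\sigma(J_k)^2$, where all sums extend over the indices with $\tau_k\leq1$. By \eqref{F}, \eqref{piece} and $F\geq0$,
\begin{equation}\label{total}
\int|\widehat{\mu_\sigma}(j\zeta+a\cdot f)|^2\,w(dj,da)=\iint F(X(t)-X(u))\,\sigma(dt)\,\sigma(du)\geq\frac S2.
\end{equation}
The contribution of $j=0$ to the left-hand side is
$$S_0=\frac1n\iint g\big(\pi_fX(t)-\pi_fX(u)\big)\,\sigma(dt)\,\sigma(du).$$
Put $h(z)=(1+|z_1|)^{-2}(1+|z_2|)^{-2}$. For $t\in J_k$ and $u\in J_l$ the integrand is at most $Kh(Z_k-Z_l)$ by \eqref{piece}. Since $h$ is summable over $\mathbb Z^2$, Lemma \ref{covering}(i) and Theorem \ref{sojourn}(iii) give
$$\max_k\sum_lh(Z_k-Z_l)\leq KmN\,\Exp[T(f)]\leq K\,\frac{mn\log R}{q}.$$
Using $2\sigma(J_k)\sigma(J_l)\leq\sigma(J_k)^2+\sigma(J_l)^2$ we conclude that
$$S_0\leq K\,\frac{m\log R}{q}\,S\leq\frac S4$$
for large $R$, independently of $\sigma$. Hence the terms with $j\neq0$ contribute at least $S/4$ to \eqref{total}. By Theorem \ref{sojourn}(ii) their frequencies have norm at least $R/(8q^M)\geq R^{1-\varepsilon}$. As $w$ is a probability measure, it follows that
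$$\sup_{\|\xi\|\geq R^{1-\varepsilon}}|\widehat{\mu_\sigma}(\xi)|^2\geq\frac S4.$$

Finally let $r=1/\psi(R)=q^2/N$. By Lemma \ref{covering}(ii) each interval $I_l=[lr,(l+1)r)$ meets at most $Kmq^2$ of the sets $J_k$. Thus \eqref{corr} and the Cauchy--Schwarz inequality yield
$$C_\sigma(r)\leq Kmq^2\sum_l\sum_k\sigma(I_l\cap J_k)^2\leq Kmq^2S.$$
Since $4Kmq^2\leq R^\varepsilon$ for large $R$, the proof is complete.
\end{proof}

\begin{lemma}\label{upperbound}
Almost surely, the upper bounds on $\dF X(B)$ in Theorem \ref{partial} hold for all nonempty Borel sets $B\subseteq[0,1]$.
\end{lemma}

\begin{proof}
We first dispose of two boundary cases. If $\Psi$ is bounded on a line $\rr u$, then $\ip{u}{X}$ is a compound Poisson process or vanishes, so it takes finitely many values on $[0,1]$. For every $\sigma$ the function $\theta\mapsto\widehat{\mu_\sigma}(\theta u)$ is then almost periodic with value $1$ at the origin. It does not tend to zero, and hence $\dF X(B)=0$ for all $B$.

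If $d\leq2$ and $\beta_*=d$, it suffices to know that almost surely $\dH X(B)\leq d\,\dH B$ for all $B$. This bound goes back to Hawkes and Pruitt \cite{HP} and can be recovered as follows. Apply Lemma \ref{covering}(ii) with $n=1$, $\zeta=0$, $N=K2^{kd}$, $m=k^2$, and with $2^k$ times the coordinate vectors as $f_1,f_2$, where $f_2=0$ if $d=1$. By \eqref{piece} and the Borel--Cantelli lemma, almost surely the image of every subinterval of $[0,1]$ of small length $r$ is covered by $K\log^2(1/r)$ sets of diameter at most $Kr^{1/d}$, which gives the bound.

We now exclude these two cases. Fix $\varepsilon\in(0,1)$ and a set $\mathcal R$ as in Lemma \ref{key}, and take a path for which the conclusion of that lemma holds. Let $B\subseteq[0,1]$ be a Borel set and let $\mu\in\M(X(B))$ satisfy \eqref{decay}. By \eqref{lift} we have $\mu=\mu_\sigma$ with $\sigma\in\M(B)$, and therefore
\begin{equation}\label{corrbound}
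C_\sigma\big(1/\psi(R)\big)\leq KR^{-\gamma'}\quad\text{ for all large }R\in\mathcal R,\qquad\gamma'=\gamma(1-\varepsilon)-\varepsilon.
\end{equation}
It remains to make a deterministic choice of $\mathcal R$ and to bound $\gamma'$, which we may assume to be positive.

(i) Let $s>\beta_*$, with $s<d$ if $d\leq2$. The function $r\mapsto\psi(r)r^{-s}$ is continuous and positive, tends to infinity at the origin and has lower limit $0$ at infinity. Let $\varrho(R_0)$ be a point at which it attains its minimum over $(0,R_0]$. Then $\varrho(R_0)$ satisfies \eqref{peak} and tends to infinity as $R_0\to\infty$. Moreover, all large $R$ which satisfy \eqref{peak} have $\psi(R)\leq R^s$. Let $\mathcal R$ consist of one number satisfying \eqref{peak} from each interval $[2^k,2^{k+1})$, $k\in\nat$, which contains such a number. This set is unbounded, and \eqref{corrbound} gives
\begin{equation}\label{corrbound2}
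C_\sigma(R^{-s})\leq KR^{-\gamma'}\quad\text{ for all large }R\in\mathcal R.
\end{equation}
For $\kappa>\dP B$ we have $C_\sigma(r)\geq r^\kappa$ for all small $r$ by section 2.1. Hence $\gamma'\leq s\dP B$. Letting $\varepsilon\downarrow0$ and $s\downarrow\beta_*$ along sequences, we obtain $\dF X(B)\leq\beta_*\dP B$ outside a single null set.

(ii) We keep $s$ and $\mathcal R$ from part (i). If $\psi(R)=R^{\beta_*+o(1)}$, the minimality of $\varrho=\varrho(R_0)$ gives $\varrho^{\beta_*-s+o(1)}\leq R_0^{\beta_*-s+o(1)}$, so that $\varrho(R_0)=R_0^{1+o(1)}$. For small $r>0$ let $R\in\mathcal R$ lie in the same dyadic interval as $\varrho(r^{-1/s}/2)$. Then $r\leq R^{-s}=r^{1+o(1)}$, and \eqref{corrbound2} shows that $C_\sigma(r)\leq r^{\gamma'/s+o(1)}$ as $r\to0$. By section 2.1 this implies $\gamma'\leq s\dH B$, and we conclude as before.

(iii) For $d\geq3$ every $R\geq2$ is admissible. Let $\mathcal R$ consist of one minimizer of $\psi$ over each interval $[2^k,2^{k+1}]$, $k\in\nat$. Since $C_\sigma$ is nondecreasing, \eqref{corrbound} extends to all large real $R$. Thus $\gamma'$ is at most the right-hand side of \eqref{profile}, and we let $\varepsilon\downarrow0$ along a sequence.
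\end{proof}

\subsection{Lower bounds}

For the lower bounds deterministic measures $\sigma$ suffice, and the arguments follow known lines. Part (i) of the next lemma uses the martingale \eqref{mart}, much as It\^o's formula is used in \cite{FS}. Part (ii) is a form of Kahane's estimate \cite[Chapter 17]{Kah}.

\begin{lemma}\label{lowerbound}
Let $0<\gamma<\gamma_0\leq2$ and let $\sigma\in\M([0,1])$ be deterministic. Then $\mu_\sigma$ almost surely satisfies \eqref{decay} in each of the following cases.
\begin{itemize}
\item[(i)] $\sigma$ is Lebesgue measure and $1+|\Psi(\xi)|\geq\|\xi\|^{\gamma_0}$ for large $\|\xi\|$.
\item[(ii)] $C_\sigma\big(1/(1+\re\Psi(\xi))\big)\leq K\|\xi\|^{-\gamma_0}$ for large $\|\xi\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varepsilon=(\gamma_0-\gamma)/3$. It is enough to show that for all $\xi$ of large norm $R=\|\xi\|$
\begin{equation}\label{tail}
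P\big(|\widehat{\mu_\sigma}(\xi)|>KR^{-\gamma/2}\big)\leq K\exp(-R^{2\varepsilon}/K).
\end{equation}
Indeed, the shell $\{2^k\leq\|\xi\|<2^{k+1}\}$ has a $2^{-k}$-net of at most $K4^{kd}$ points. By \eqref{tail} and the Borel--Cantelli lemma, \eqref{decay} holds almost surely along these nets. It extends to all $\xi$, since $\gamma\leq2$ and $\widehat{\mu_\sigma}$ is Lipschitz with constant $\sup_{t\leq1}\|X(t)\|<\infty$.

(i) We may assume $|\Psi(\xi)|\geq1$. Divide $[0,1]$ into $\ell=\lceil|\Psi(\xi)|\rceil$ intervals of equal length. The increments of $Y_\xi$ over these intervals have modulus at most $3$. Azuma's inequality, applied to real and imaginary parts, gives
$$P\big(|Y_\xi(1)-Y_\xi(0)|>R^\varepsilon\sqrt\ell\,\big)\leq4\exp(-R^{2\varepsilon}/36).$$
Since $|\Psi(\xi)\,\widehat{\mu_\sigma}(\xi)|\leq2+|Y_\xi(1)-Y_\xi(0)|$, this proves \eqref{tail}.

(ii) Put $r=R^\varepsilon/(1+\re\Psi(\xi))$. By \eqref{doubling} we have $R^\varepsilon C_\sigma(r)^{1/2}\leq KR^{-\gamma/2}$, and in particular $r<1$ for large $R$. Let $I_l=[lr,(l+1)r)$ and $W_l=\int_{I_l}e^{i\ip{\xi}{X(t)}}\sigma(dt)$, so that $\widehat{\mu_\sigma}(\xi)=\sum_lW_l$. We have $|W_0|\leq C_\sigma(r)^{1/2}$ by \eqref{corr}, and by independence of increments
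$$\sum_{l\geq1}\big|\Exp[W_l\mid\mathcal F_{(l-1)r}]\big|\leq e^{-r\re\Psi(\xi)}\leq\exp(1-R^\varepsilon).$$
The variables $W_l-\Exp[W_l\mid\mathcal F_{(l-1)r}]$, $l\geq1$, are bounded by $2\sigma(I_l)$. They are martingale differences along the even indices and along the odd indices. By Azuma's inequality and \eqref{corr}, the modulus of their sum exceeds $R^\varepsilon C_\sigma(r)^{1/2}$ with probability at most $K\exp(-R^{2\varepsilon}/K)$. This proves \eqref{tail}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{main} and \ref{partial}]
All upper bounds are contained in Lemma \ref{upperbound}, where for Theorem \ref{main} we take $B=[0,1]$. The claimed lower bounds are at most $\beta_*\leq\min(d,2)$; for \eqref{profile} this follows from \eqref{doubling}. So the restriction $\gamma\leq d$ in the definition of $\dF$ plays no role, and we may assume that the bounds are positive.

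Lemma \ref{lowerbound}(i) applies with every $0<\gamma_0<\beta_*$, which completes the proof of Theorem \ref{main}. For $0<b<\beta''$ and $0<\kappa<\dH B$ choose $\sigma\in\M(B)$ with $C_\sigma(r)\leq Kr^\kappa$. Then Lemma \ref{lowerbound}(ii) applies with $\gamma_0=b\kappa$, and we get $\dF X(B)\geq\beta''\dH B$ almost surely. Finally, \eqref{sector} implies $1+\re\Psi(\xi)\geq\psi(\|\xi\|)/K$, so that by \eqref{doubling}
$$C_\sigma\big(1/(1+\re\Psi(\xi))\big)\leq K\,C_\sigma\big(1/\psi(\|\xi\|)\big).$$
Lemma \ref{lowerbound}(ii), applied to a sequence of measures approaching the supremum in \eqref{profile}, gives the remaining lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graph}]
The graph is the range of the L\'evy process $\{(t,X(t))\}_{t\geq0}$ in $\rr^{1+d}$, which has exponent $\Phi(\theta,\xi)=-i\theta+\Psi(\xi)$. By Theorem \ref{main} we have to show that the index $\beta_*$ of $\Phi$ equals the minimum $b_0$ in the corollary. The frequencies $(\theta,0)$ and $(\im\Psi(\xi),\xi)$ show that it is at most $b_0$. Conversely, for $0<b<b_0$ we have
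\begin{align*}
2\big(1+|\Phi(\theta,\xi)|\big) & \geq1+\re\Psi(\xi)+|\theta-\im\Psi(\xi)|\\
& \geq K^{-1}\big((\|\xi\|+|\im\Psi(\xi)|)^b+|\theta-\im\Psi(\xi)|^b\big)\geq K^{-1}(\|\xi\|+|\theta|)^b.
\end{align*}
Under \eqref{sector} the quantity $\|\xi\|+|\im\Psi(\xi)|$ lies between $\|\xi\|$ and $K\max(\|\xi\|,1+\re\Psi(\xi))$, which gives $b_0=\min(1,\beta'')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semistable}]
Let $A$ be the transpose of $c^E$. The scaling property reads $\Psi(A\xi)=c\,\Psi(\xi)$. All eigenvalues of $A$ have modulus greater than $1$ and its spectral radius is $c^{1/\alpha_p}$, so that $A^{-k}\to0$ and
$$c^{k/\alpha_p}\leq\|A^k\|=c^{k/\alpha_p+o(k)}\quad\text{ as }k\to\infty.$$
Since $X(1)$ has a Lebesgue density \cite[section 2.3]{KW}, we have $\re\Psi>0$ away from the origin. For $\|\xi\|>1$ let $k$ be minimal with $\|A^{-k}\xi\|\leq1$. Then $\|A^{-k}\xi\|\geq1/\|A\|$, hence $\re\Psi(\xi)\geq c^k/K$, whereas $\|\xi\|\leq\|A^k\|$. This shows $\beta''\geq\alpha_p$. On the other hand, $|\Psi|\leq Kc^k$ on the image of the closed unit ball under $A^k$, and this image contains vectors of every length up to $c^{k/\alpha_p}$. Thus $\psi(R)\leq KR^{\alpha_p}$ for $R\geq1$. It follows that $\beta''=\beta_*=\alpha_p$ and that $\log\psi(R)/\log R$ converges, so Theorem \ref{partial}(i) and (ii) give the formula.

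The last assertion follows by comparison with \eqref{KWmain}. If $p=1$, then $d_1=d\geq2$ and the first line of \eqref{KWmain} applies. If $p\geq2$ and $\dH B>0$, both lines of \eqref{KWmain} are strictly larger than $\alpha_2\dH B\geq\alpha_p\dH B$.
\end{proof}

\begin{remark}
Theorem \ref{main} does not extend to all L\'evy processes on the line. We construct a symmetric process with $\beta_*=0$ and $\dF X([0,1])=1$. Starting from $v_1=1$, choose inductively increasing powers of two $q_k$ so large that $\log q_k\geq2^k/v_k$ and
$$v_{k+1}:=\frac{N_k}{q_k^2}\leq\frac{v_k}2,\qquad\text{where }N_k=\frac{(\log q_k)^8}{v_k}.$$
Since $\sum_kv_k<\infty$, the function $\Psi(\xi)=\sum_{k\geq1}v_kq_k^2\big(1-\cos(2\pi\xi/q_k)\big)$ is a characteristic exponent. At $\xi=q_k$ the first $k$ terms vanish. Hence $\Psi(q_k)\leq4\pi^2N_k\leq4\pi^2(\log q_k)^9$, and $\beta_*=0$.

For $q_k/2\leq\xi\leq q_{k+1}/2$ write $\xi=jq_k+\eta$ with $j\in\nat$ and $|\eta|\leq q_k/2$. The terms with indices $k$ and $k+1$ give $\Psi(\xi)\geq8v_k\eta^2+2N_kj^2$. For fixed $j$, the integral of $1/\Psi$ with respect to $\eta$ is therefore bounded both by $j^{-1}(\log q_k)^{-4}$ and by $q_k/(N_kj^2)$. Using the first bound for $j\leq q_k$ and the second for $j>q_k$, we find
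$$\int_\rr\frac{\log^2(2+|\xi|)}{1+\Psi(\xi)}\,d\xi\leq K+K\sum_{k\geq1}\frac1{\log q_k}<\infty.$$
Consequently $X$ has a continuous $1$-potential density $u$ with $u(0)-u(x)\leq K/\log^2(1/|x|)$ near the origin. By Dudley's entropy criterion the stationary Gaussian process with covariance $u$ is continuous. By the theorem of Marcus and Rosen \cite{MR}, this is equivalent to the joint continuity of the local times of $X$. So the occupation measure on $[0,1]$ has a continuous density, the closure of $X([0,1])$ contains an interval, and $\dF X([0,1])=1$ almost surely. It remains open which formula replaces \eqref{intromain} for a general real-valued L\'evy process.
\end{remark}

\bibliographystyle{plain}

\begin{thebibliography}{10}

\bibitem{BF} Berg, C.; and Forst, G. (1975) {\it Potential Theory on Locally Compact Abelian Groups.} Springer, Berlin.

\bibitem{BG} Blumenthal, R.M.; and Getoor, R.K. (1961) Sample functions of stochastic processes with stationary independent increments. {\it J. Math. Mech.} {\bf 10} 493--516.

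\bibitem{EPS} Ekstr\"om, F.; Persson, T.; and Schmeling, J. (2015) On the Fourier dimension and a modification. {\it J. Fractal Geom.} {\bf 2} 309--337.

\bibitem{Ess} Esseen, C.G. (1968) On the concentration function of a sum of independent random variables. {\it Z. Wahrsch. verw. Geb.} {\bf 9} 290--308.

\bibitem{FOS} Fraser, J.M.; Orponen, T.; and Sahlsten, T. (2014) On Fourier analytic properties of graphs. {\it Int. Math. Res. Not.} {\bf 2014} 2730--2745.

\bibitem{FS} Fraser, J.M.; and Sahlsten, T. (2018) On the Fourier analytic structure of the Brownian graph. {\it Anal. PDE} {\bf 11} 115--132.

\bibitem{Hal} Hal\'asz, G. (1977) Estimates for the concentration function of combinatorial number theory and probability. {\it Period. Math. Hungar.} {\bf 8} 197--211.

\bibitem{HP} Hawkes, J.; and Pruitt, W.E. (1974) Uniform dimension results for processes with independent increments. {\it Z. Wahrsch. verw. Geb.} {\bf 28} 277--288.

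\bibitem{Kah} Kahane, J.-P. (1985) {\it Some Random Series of Functions.} 2nd Ed., Cambridge University Press, Cambridge.

\bibitem{KM} Kahane, J.-P.; and Mandelbrot, B. (1965) Ensembles de multiplicit\'e al\'eatoires. {\it C. R. Acad. Sci. Paris} {\bf 261} 3931--3933.

\bibitem{Kec} Kechris, A.S. (1995) {\it Classical Descriptive Set Theory.} Springer, New York.

\bibitem{KW} Kern, P.; and Wedrich, L. (2014) The Hausdorff dimension of operator semistable L\'evy processes. {\it J. Theoret. Probab.} {\bf 27} 383--403. arXiv:1204.5897.

\bibitem{KX1} Khoshnevisan, D.; and Xiao, Y. (2005) L\'evy processes: capacity and Hausdorff dimension. {\it Ann. Probab.} {\bf 33} 841--878.

\bibitem{KX2} Khoshnevisan, D.; and Xiao, Y. (2008) Packing dimension of the range of a L\'evy process. {\it Proc. Amer. Math. Soc.} {\bf 136} 2597--2607.

\bibitem{KXZ} Khoshnevisan, D.; Xiao, Y.; and Zhong, Y. (2003) Measuring the range of an additive L\'evy process. {\it Ann. Probab.} {\bf 31} 1097--1141.

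\bibitem{LL} Lai, C.-K.; and Lee, C.Y. (2025) Fourier dimension of the graph of fractional Brownian motion with $H\geq1/2$. Preprint.

\bibitem{MR} Marcus, M.B.; and Rosen, J. (1992) Sample path properties of the local times of strongly symmetric Markov processes via Gaussian processes. {\it Ann. Probab.} {\bf 20} 1603--1684.

\bibitem{Mat} Mattila, P. (1995) {\it Geometry of Sets and Measures in Euclidean Spaces.} Cambridge University Press, Cambridge.

\bibitem{MX} Meerschaert, M.M.; and Xiao, Y. (2005) Dimension results for sample paths of operator stable L\'evy processes. {\it Stochastic Process. Appl.} {\bf 115} 55--75.

\bibitem{Pru} Pruitt, W.E. (1969) The Hausdorff dimension of the range of a process with stationary independent increments. {\it J. Math. Mech.} {\bf 19} 371--378.

\bibitem{PT} Pruitt, W.E.; and Taylor, S.J. (1969) Sample path properties of processes with stable components. {\it Z. Wahrsch. verw. Geb.} {\bf 12} 267--289.

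\end{thebibliography}

\end{document}
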